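\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\PP}{\mathbb{P}}
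\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}

\title[The Hitchin connection problem for K3 surfaces]{The Hitchin Connection Problem for K3 Surfaces and Non-Uniruled Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that K3 surfaces have no analogue of the Mumford--Welters or Hitchin connection: in every degree and at every level, the bundle of sections of the polarization has no holomorphic projective connection over the moduli space. In large degree this persists when arbitrary singularities along the discriminant are allowed. We also determine which families of non-uniruled polarized manifolds carry a heat operator.
\end{abstract}

\maketitle

\section{Introduction}

The heat equation is as old as the theory of theta functions. In the algebraic form given to it by Mumford \cite{mumford} and Welters \cite{welters}, it says that the spaces $H^0(A,L^k)$, as the polarized abelian variety $(A,L)$ varies, form a vector bundle with a flat projective connection. Hitchin \cite{hitchin} and Axelrod, Della Pietra and Witten \cite{ADW} found the same structure for moduli spaces of vector bundles on a curve. They placed it within a general problem of geometric quantization: for which polarized manifolds $(X,L)$ is there a flat connection that makes $\PP H^0(X,L^k)$ independent of the complex structure?

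Sufficient conditions have been given by van Geemen and de Jong \cite{vGdJ} and by Baier, Bolognesi, Martens and Pauly \cite{BBMP} in algebraic terms, and by Andersen, Gammelgaard, Lauridsen and Rasmussen \cite{AGL,AR} in terms of K\"ahler geometry. In the opposite direction, Ginzburg and Montgomery \cite{GM} obtained no-go results for natural connections on infinite-dimensional spaces of complex structures. These do not exclude a connection on any particular moduli space.

The first case to consider after abelian varieties is that of K3 surfaces, and more generally of Calabi--Yau manifolds. Tyurin \cite{tyurin}, starting from geometric quantization, suggested that they too should have theta functions. Canonical bases of $H^0(X,L^k)$ have since been constructed near large complex structure limits by Gross, Hacking, Keel and Siebert, see \cite{GS,GHS}. Declaring such a basis horizontal defines a flat connection in a formal neighbourhood of the limit. To our knowledge it has remained open whether there is a connection over the whole moduli space, as there is for abelian varieties.

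The main aim of this paper is to show that there is none. For every degree $2d$ and every level $k$, the bundle of the spaces $H^0(X,L^k)$ has no holomorphic projective connection, flat or not, on the moduli space of polarized K3 surfaces with rational double points. No level structure can repair this, and there is no global basis up to rescaling either (Theorem \ref{alldegrees}). One should however allow a connection to have poles where the surface becomes singular, since this already happens for elliptic curves. We prove that for $d\geq 6000$ and all $k$ there is no connection even on the open locus of smooth surfaces (Theorem \ref{smoothlocus}).

For the latter we restrict to complete families of Kummer surfaces, of the kind considered by Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS}. Translation by a point of order two splits the bundle into two eigenbundles. The Mumford--Welters connection of the underlying abelian surfaces lets us compute their slopes, which turn out to be different. This is incompatible with a projective connection.

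We also answer the corresponding local question, for all manifolds that are not uniruled. By work of Loray, Pereira and Touzet \cite{LPT,PT}, such a manifold has a largest Hermitian flat foliation, which is tangent to a fibration by abelian varieties on a finite \'etale cover. We show that Hitchin's equation for the symbol of a heat operator can be solved exactly when the family varies only along this foliation, and that a heat operator is then unique and flat (Theorem \ref{classification}). This is a converse to Welters' theorem: apart from an abelian fibration, nothing can move (Corollary \ref{constantbase}).

Our results have the following limits. On the smooth locus some lower bound on $d$ is necessary (Remark \ref{smalld}), but we do not determine the optimal one. For Calabi--Yau and hyperk\"ahler manifolds of higher dimension we exclude arbitrary connections only for families over a complete surface, and for all but finitely many levels (Theorem \ref{higherdim}). We do not classify heat operators for uniruled manifolds. Nothing here conflicts with the constructions of \cite{GS,GHS}, which take place near the boundary of the moduli space.

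The paper is organised as follows. Section \ref{background} contains the necessary material on connections and heat operators. In Section \ref{geometry} we study symmetric tensors on non-uniruled manifolds, and in Section \ref{heat} we apply this to heat operators. Section \ref{K3}, which depends only on Section \ref{background}, deals with K3 surfaces, and Section \ref{CY} with higher dimensions.

\section{Projective connections and heat operators}\label{background}

We work over $\CC$. All connections are holomorphic, and projective bundles parametrize lines.

\subsection{Projective connections}
Let $V$ be a vector bundle on a complex manifold $S$, with Atiyah sequence \cite{atiyah}
\[
0\longrightarrow \End(V)\longrightarrow \operatorname{At}(V)\longrightarrow T_S\longrightarrow 0 .
\]
A \emph{projective connection} on $V$ is a splitting of $\operatorname{At}(V)/\cO_S\to T_S$, and it is \emph{flat} if it is compatible with brackets. This notion depends only on $\PP(V)$ and is preserved by pull-back. The connections of geometric quantization, which are $C^\infty$ and projectively flat with $(0,1)$-part $\bar\partial$, give flat projective connections in this sense. We will use two standard obstructions, which go back to Weil and Atiyah.

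\begin{lemma}\label{obstruction}
Let $V$ be a vector bundle with a projective connection on a projective manifold $B$.
\begin{enumerate}[(a)]
\item If $B$ is a curve, all non-zero direct summands of $V$ have the same slope.
\item The class $2\rk(V)\ch_2(V)-c_1(V)^2$ vanishes in $H^4(B,\CC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Atiyah class of $V$ has the form $c\otimes\operatorname{Id}$ with $c\in H^1(B,\Omega_B^1)$. Up to a universal constant, the degree of a summand $V'$ is the trace of this class composed with a projector onto $V'$, which is $c\cdot\rk V'$. This gives (a). The class in (b) is $\ch_2(\End V)$, and $\End V$ has a holomorphic connection.
\end{proof}

\subsection{Heat operators and their symbols}
Let $\pi:\cX\to S$ be a smooth projective morphism with connected fibres $X_s$ onto a smooth connected variety, and let $L$ be a line bundle on $\cX$. Put $\cW(L)=\cD^{(1)}_{\cX}(L)+\cD^{(2)}_{\cX/S}(L)$. The symbols give an exact sequence of vector bundles
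\begin{equation}\label{symbolseq}
0\longrightarrow T_{\cX/S}\longrightarrow \cW(L)/\cO_\cX\longrightarrow \pi^*T_S\oplus\Sym^2T_{\cX/S}\longrightarrow 0 .
\end{equation}
A \emph{projective heat operator} is an $\cO_S$-linear splitting $D$ of $(\pi_*\cW(L))/\cO_S\to T_S$. It induces a projective connection on $\pi_*L$, and has a second-order symbol $\rho:T_S\to\pi_*\Sym^2T_{\cX/S}$.

The connecting homomorphism of (\ref{symbolseq}) has two components. The first is the Kodaira--Spencer map $\kappa$. By \cite{welters} and \cite[Proposition 3.6.1]{BBMP}, the second is
\begin{equation}\label{mu}
\mu_L(G)=G\cup\left([L]-\tfrac12[K_{\cX/S}]\right),
\end{equation}
where brackets denote relative Atiyah classes. The symbol of a heat operator therefore satisfies Hitchin's equation
\begin{equation}\label{hitchineq}
\kappa+\mu_L\circ\rho=0,
\end{equation}
both over $S$ and on each fibre. In the other direction we have

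\begin{theorem}[{van Geemen--de Jong \cite[\S 2.3.7]{vGdJ}, \cite[Theorem 3.4.1]{BBMP}}]\label{vgdj}
If $\cup[L]:\pi_*T_{\cX/S}\to R^1\pi_*\cO_\cX$ is an isomorphism, then every solution $\rho$ of (\ref{hitchineq}) is the symbol of a projective heat operator on $L$.
\end{theorem}

\subsection{The Mumford--Welters connection}
If $a:\cA\to B$ is an abelian scheme and $N$ is relatively ample, then $a_*N$ has a flat projective connection \cite{mumford,welters}. We need the following numerical consequence.

\begin{proposition}\label{abelianslope}
Let $B$ be a smooth projective curve, $\EE=a_*\Omega^1_{\cA/B}$ and $\lambda=\deg\EE$. Assume that $N$ is relatively ample, symmetric, and trivial along the zero section. Then $N$ has degree $0$ on every $2$-torsion section, and for $j\geq1$ every non-zero direct summand of $a_*N^j$ has slope $-\lambda/2$.
\end{proposition}
\begin{proof}
The first claim follows from $[2]^*N\cong N^4$. If $g$ is the relative dimension, the same isomorphism gives $4^{g+1}c_1(N)^{g+1}=4^gc_1(N)^{g+1}$, so $c_1(N)^{g+1}=0$. The relative Todd class is $1-\frac12a^*c_1(\EE)$. Hence $a_*N^j$ has slope $-\lambda/2$ by Grothendieck--Riemann--Roch, and we conclude by Lemma \ref{obstruction}(a).
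\end{proof}

\section{Geometry of non-uniruled manifolds}\label{geometry}

Throughout this section $X$ is a projective manifold of dimension $n$ which is not uniruled, so that $K_X$ is pseudo-effective \cite{BDPP}. Chern classes are taken in real cohomology.

\subsection{The flat foliation}
We first summarise the known results on subsheaves of $T_X$ that we will use.

\begin{theorem}\label{foliations}
Let $E\subset T_X$ be a saturated subsheaf.
\begin{enumerate}[(a)]
\item The line bundle $(\det E)^*$ is pseudo-effective \cite{CP}.
\item If $c_1(E)=0$, then $E$ is an involutive subbundle, and $T_X=E\oplus E'$ with $E'$ involutive (\cite{LPT}, \cite[Theorem 2.2]{PT}).
\item There is a largest saturated subsheaf $F\subset T_X$ with $c_1(F)=c_2(F)=0$, and it is Hermitian flat \cite[Corollaries 2.3 and 2.5]{PT}.
\item A finite \'etale cover of $X$ has an almost holomorphic fibration whose general fibres are abelian varieties, such that $F$ is tangent to these fibres and linear on them \cite[Theorem 3]{PT}.
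\end{enumerate}
\end{theorem}

We call $F$ the \emph{flat foliation} of $X$. As $F$ is a direct summand of $T_X$, we regard $H^1(X,F)$ as a subspace of $H^1(X,T_X)$.

\begin{lemma}\label{flatimage}
Every homomorphism from a Hermitian flat bundle $U$ to $T_X$ takes values in $F$. In particular $H^0(X,T_X)=H^0(X,F)$ and $\operatorname{Hom}(F,T_X/F)=0$.
\end{lemma}
\begin{proof}
Fix a polarization, and let $I$ be the image and $I'$ its saturation. Since $U$ is polystable of degree $0$, Theorem \ref{foliations}(a) gives $0\leq\deg I\leq\deg I'\leq0$. So $I$ is isomorphic to a direct summand of $U$, and its Chern classes vanish. The reflexive sheaves $I\subset I'$ agree in codimension one, hence are equal. Thus $I\subset F$. For the last claim, use that $T_X/F$ is isomorphic to a complement of $F$.
\end{proof}

\subsection{Symmetric tensors}
We refer to Beauville and Liu \cite{BL} for a general study of symmetric tensors and of their relation with flat foliations. In degree two we can adapt the classical observation that a holomorphic metric forces the Chern classes to vanish.

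\begin{proposition}\label{tensors}
We have $H^0(X,\Sym^2T_X)=H^0(X,\Sym^2F)$.
\end{proposition}
\begin{proof}
Let $G\neq0$ be a symmetric tensor, and let $E$ be the saturation of the image of $G:\Omega^1_X\to T_X$. Outside a subset of codimension two $E$ is a subbundle, and there, by symmetry, $G$ is a generically non-degenerate section of $\Sym^2E$. Its determinant is a non-zero section of $(\det E)^2$. By Theorem \ref{foliations}(a) this section has no zeros, so $c_1(E)=0$.

By Theorem \ref{foliations}(b) we can now write $T_X=E\oplus E'$ with both summands involutive, and $G$ is a nowhere degenerate holomorphic metric on $E$. The Levi-Civita connection of the leaves differentiates sections of $E$ along $E$. The Bott connection on $E\cong T_X/E'$ differentiates them along $E'$. Together they form a holomorphic connection on $E$. Hence $c_2(E)=0$ by \cite{atiyah}, and $E\subset F$.
\end{proof}

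Fix a flat Hermitian metric on $F$, and let $e_1,\dots,e_r$ denote a local parallel unitary frame. We use two facts from Hodge theory with coefficients in a Hermitian flat bundle. Holomorphic forms are closed, and in particular holomorphic sections are parallel. Moreover each Dolbeault class of type $(0,q)$ has a unique representative whose components in a parallel frame are conjugates of holomorphic $q$-forms.

For example, a projection $p:T_X\to F$ is a closed $F$-valued $1$-form, so $p([e_a,e_b])=0$. Since $F$ is involutive, this gives
\begin{equation}\label{commute}
[e_a,e_b]=0 .
\end{equation}

\begin{proposition}\label{exact}
For every K\"ahler class $\omega$, the map $\cup\,\omega:H^0(X,T_X)\to H^1(X,\cO_X)$ is injective, and the sequence
\[
0\longrightarrow H^0(X,\Sym^2T_X)\xrightarrow{\ \cup\,\omega\ }H^1(X,F)\xrightarrow{\ \cup\,\omega\ }H^2(X,\cO_X)
\]
is exact.
\end{proposition}
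\begin{proof}
Represent $\omega$ by a K\"ahler form. Its image in $H^1(X,F^*)$ has components
\[
\iota_{e_a}\omega=\bar\theta_a+\bar\partial u_a ,
\]
where $\theta=\sum\theta_a\otimes e_a$ is a global holomorphic $F$-valued $1$-form and $(u_a)$ is a global smooth section of $F^*$. (A similar use of harmonic representatives is made in \cite{LPT}.)

We claim that the parallel endomorphism $\theta|_F$ of $F$ is invertible. Let $\alpha=\sum\alpha_a\otimes e_a$ be any holomorphic $F$-valued $1$-form. Contracting $\alpha_a\wedge\omega^n=0$ with $e_a$, summing over $a$ and applying Stokes' theorem, we get
\begin{equation}\label{traceformula}
n\int_X\sum_a\alpha_a\wedge\bar\theta_a\wedge\omega^{n-1}=\tr(\alpha|_F)\int_X\omega^n .
\end{equation}
Let $\Pi$ be the orthogonal projector onto the orthogonal complement of the image of $\theta|_F$. It is parallel. For $\alpha=\Pi\theta$ the right side of (\ref{traceformula}) is zero, and the left side is a non-zero multiple of $\|\Pi\theta\|^2$. So $\Pi\theta=0$. For $\alpha=\Pi p$ the left side is then zero, and the right side is $\rk(\Pi)\int_X\omega^n$. So $\Pi=0$, which proves the claim. In particular the $\theta_a$ are linearly independent at every point.

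By Lemma \ref{flatimage} and Proposition \ref{tensors}, a vector field $v=\sum v_ae_a$ and a symmetric tensor $G=\sum G_{ab}e_a\otimes e_b$ have constant coefficients. Their cup products with $\omega$ have the harmonic representatives $\sum v_a\bar\theta_a$ and $\sum G_{ab}\bar\theta_b\otimes e_a$. This proves both injectivity statements.

Finally, take a class in $H^1(X,F)$ with harmonic representative $\sum\bar\eta_a\otimes e_a$. Up to sign, its product with $\omega$ is represented by the conjugate of the holomorphic $2$-form $\sum\eta_a\wedge\theta_a$, so it vanishes exactly when this form does. By Cartan's lemma this means that $\eta_a=\sum g_{ab}\theta_b$ for a unique symmetric matrix $(g_{ab})$. This matrix defines a holomorphic section of $\Sym^2F^*$, so it is constant. The condition thus says that our class is $G\cup\omega$, with $G_{ab}=\bar g_{ab}$.
\end{proof}

\begin{corollary}\label{scalars}
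Let $L$ be ample on $X$. Then $\mu_L=\cup[L]$ on $H^0(X,\Sym^2T_X)$, and every global differential operator of order at most two on $L$ is a scalar.
\end{corollary}
\begin{proof}
The flat connection on $F$ and the Bott connection on $T_X/F$ give $K_X$ a partial connection along $F$. So $[K_X]$ maps to zero in $H^1(X,F^*)$, and the first claim follows from (\ref{mu}) and Proposition \ref{tensors}. The symbol $G$ of a global second-order operator satisfies $\mu_L(G)=0$, and the symbol $v$ of a global first-order operator satisfies $v\cup[L]=0$. Both vanish by Proposition \ref{exact}.
\end{proof}

\section{Heat operators for non-uniruled fibres}\label{heat}

\subsection{}
We return to a family $\pi:\cX\to S$ as in Section \ref{background}. We assume that its fibres are not uniruled and that $L$ is relatively ample, and we write $F_s$ for the flat foliation of $X_s$.

\begin{definition}
The family \emph{varies along the flat foliation} if for every $s\in S$ the Kodaira--Spencer map $\kappa_s:T_sS\to H^1(X_s,T_{X_s})$ takes values in $H^1(X_s,F_s)$.
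\end{definition}

Let $S^0\subset S$ be a dense open subset over which all direct images of $T_{\cX/S}$ and $\Sym^2T_{\cX/S}$ are locally free and commute with base change.

\begin{theorem}\label{classification}
In the above setting we have the following.
\begin{enumerate}[(a)]
\item If $L$ has a projective heat operator, then the family varies along the flat foliation. The operator is unique, and the induced projective connection is flat.
\item Conversely, if the family varies along the flat foliation, then (\ref{hitchineq}) has a unique solution $\rho$ over $S^0$. If $h^0(T_{X_s})=h^1(\cO_{X_s})$ for $s\in S^0$, it is the symbol of a projective heat operator on $L$. Without this assumption, the same holds over any small holomorphic disc in $S^0$ after twisting $L$ by a holomorphic family of flat line bundles.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By (\ref{hitchineq}) the image of $\kappa_s$ lies in the image of $\mu_L$, which is contained in $H^1(X_s,F_s)$ by Proposition \ref{tensors}. Two heat operators differ by vertical operators of order at most two, so uniqueness follows from Corollary \ref{scalars}.

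Let $\xi,\xi'$ be commuting local vector fields on $S$. Then $[D(\xi),D(\xi')]$ is a vertical operator of order at most three, whose third-order symbol is, up to sign, the fibrewise Poisson bracket $\{\rho(\xi),\rho(\xi')\}$. On each fibre these two tensors have constant coefficients in the frame $(e_a)$, so the bracket vanishes by (\ref{commute}). By Corollary \ref{scalars} the commutator is a function on $S$, and the connection is flat.

(b) As $L$ is defined on all of $\cX$, we have $\kappa_s\cup[L]=0$. By Proposition \ref{exact} and Corollary \ref{scalars}, $\mu_L$ is a fibrewise injective map of vector bundles on $S^0$ whose image contains that of $\kappa$. This gives $\rho$. If $h^0(T_{X_s})=h^1(\cO_{X_s})$, the hypothesis of Theorem \ref{vgdj} holds by Proposition \ref{exact}.

In general, restrict the family to a small disc $\Delta$ with coordinate $t$. By (\ref{hitchineq}), the pair $(\partial_t,\rho(\partial_t))$ lifts to a global section of $\cW(L)/\cO_{\cX}$. So there are local operators $D_i$ with this symbol whose differences form a cocycle of holomorphic functions. By Hodge theory the map $H^1(\cX_\Delta,\CC)\otimes\cO_\Delta\to R^1\pi_*\cO_{\cX_\Delta}$ is surjective. After adding functions to the $D_i$, we may therefore assume that $D_i-D_j=c_{ij}'(t)$ for a cocycle $c_{ij}(t)$ of functions of $t$. For every local section $\sigma$ of $L$ we then have
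\[
D_i(e^{-c_{ij}}\sigma)=e^{-c_{ij}}D_j\sigma .
\]
Hence the $D_i$ glue on the twist of $L$ by the line bundle with transition functions $e^{-c_{ij}(t)}$.
\end{proof}

\subsection{}
To interpret this geometrically, let $\CC(X_s)^{F_s}$ be the field of rational functions that are constant along $F_s$. It is the function field of the base of the rational fibration by the closures of general leaves. By Theorem \ref{foliations}(d), these closures are finite images of abelian varieties.

\begin{corollary}\label{constantbase}
Suppose that $L$ has a projective heat operator.
\begin{enumerate}[(a)]
\item The fields $\CC(X_s)^{F_s}$, for very general $s$, are all isomorphic over $\CC$.
\item If the fibres have finite fundamental group, or non-zero Euler number, or are of general type, then the family is locally trivial.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The vanishing of Chern classes can be read in algebraic de Rham cohomology, so the flat foliation of the geometric generic fibre is Galois invariant. After shrinking $S$, it extends to an involutive subbundle $\cF\subset T_{\cX/S}$ which restricts to $F_s$ for very general $s$. Put $Q=T_{\cX/S}/\cF$. Shrinking again, we may assume that the direct images of $Q$ and $\cF^*\otimes Q$ are locally free and commute with base change. Then $\pi_*(\cF^*\otimes Q)=0$ by Lemma \ref{flatimage}, and $\kappa$ maps to zero in $R^1\pi_*Q$ by Theorem \ref{classification}(a).

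Over a disc in $S$ we can therefore choose local holomorphic lifts $\xi_i$ of $\partial_t$ with $\xi_i-\xi_j\in\cF$. The map $\cF\to Q$ given by $v\mapsto[\xi_i,v]$ is $\cO$-linear and independent of $i$, hence zero. So $\cF$ and the $\xi_i$ span a regular holomorphic foliation, which is transverse to the fibres and cuts out $\cF$ on them. Choose a $C^\infty$ Ehresmann connection tangent to this foliation. Its parallel transport follows the leaves, so it is transversely holomorphic, and it identifies the meromorphic first integrals of $\cF$ on different fibres. As $S$ is connected, (a) follows.

(b) In each case $F_s=0$. Indeed, suppose $F_s\neq0$. If the fundamental group were finite, the projection onto $F_s$ would give non-zero holomorphic $1$-forms on a simply connected projective manifold. The splitting of $T_{X_s}$ forces the top Chern class to vanish. Finally, $X_s$ is covered by images of abelian varieties, so it is not of general type. Thus $\rho=0$, each $D(\xi)$ has order one, and its symbol is a holomorphic lift of $\xi$ to $\cX$.
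\end{proof}

\begin{remark}
A simply connected projective manifold with $c_1=0$ has no non-zero symmetric tensors of positive degree, by Kobayashi \cite{kobayashi}. For such fibres the conclusion of (b) holds for operators of any finite vertical order. This does not exclude connections on $\pi_*L$ that do not come from a holomorphic differential operator on $L$. Those are the subject of the remaining sections.
\end{remark}

\section{The case of K3 surfaces}\label{K3}

\subsection{The bundles}
Let $\fK_d$ be the moduli stack of K3 surfaces with at worst rational double points and a primitive ample class of square $2d$. Let $\fK_d^\circ$ be the open substack of smooth surfaces. On the universal surface $f$, a polarizing line bundle $L$ exists \'etale locally on the base, and is unique up to pull-backs from the base. So for each $k\geq1$ we have a projective bundle
\[
\mathbf P_k=\PP(f_*L^k),\qquad \rk f_*L^k=k^2d+2 .
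\]
A family on which $L$ is only fibrewise nef and big also defines a map to $\fK_d$, by contracting the curves of degree zero, and this does not change $f_*L^k$.

By a \emph{cover} of $\fK_d$ or $\fK_d^\circ$ we mean a proper surjective morphism from a smooth variety. A map from a smooth projective curve to the stack lifts to a given cover after a finite base change, which multiplies all slopes by the same number. By Lemma \ref{obstruction}(a), to exclude a projective connection on all covers it suffices to find one family over a smooth projective curve for which $f_*L^k$ has two direct summands of different slopes.

\subsection{Elliptic surfaces}
When double points are allowed we can use Weierstrass models. Direct images over this locus have been studied, for a different purpose, by Marian and Oprea \cite{MO}.

\begin{proposition}\label{weierstrass}
Let $W$ be a vector bundle of rank two on a smooth projective curve $B$, and let $d\geq1$. There is a family $(f:\cX\to B,L)$ defining a map $B\to\fK_d$ such that $\Sym^{k(d+1)}W$ is a direct summand of $f_*L^k$ for every $k\geq1$.
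\end{proposition}
\begin{proof}
Let $r:R\to B$ be the ruled surface with $r_*\cO_R(1)=W$. Put $M=\cO_R(2)\otimes r^*H$, with $H$ so positive that $r_*M^6$ is globally generated. For a section of $M^6$, vanishing to order three along the fibre at a given point of $R$ imposes three independent conditions. As $\dim R=2$, a general section $\beta$ restricts on every fibre to a non-zero form of degree $12$ with at most double roots.

Let $w:\cX\to R$ be the Weierstrass model $y^2=x^3+\beta$, with section at infinity $\Sigma$, and let $f=r\circ w$. The fibres of $f$ are K3 surfaces with at worst $A_2$ singularities. Put $L=\cO(\Sigma)\otimes w^*\cO_R(d+1)$. On each surface $\Sigma^2=-2$, so $L^2=2d$ and $L\cdot\Sigma=d-1$, and $L$ has degree $1$ on the fibres of $w$. Thus $L$ is primitive, nef and big. The monomials $x^i$ and $x^iy$ give the usual splitting
\[
w_*\cO(k\Sigma)=\cO_R\oplus\bigoplus_{j=2}^kM^{-j},
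\]
and the first term contributes the summand $r_*\cO_R(k(d+1))=\Sym^{k(d+1)}W$ to $f_*L^k$.
\end{proof}

\begin{theorem}\label{alldegrees}
Let $d,k\geq1$. On every cover of $\fK_d$,
\begin{enumerate}[(a)]
\item the bundle $\mathbf P_k$ has no projective connection, and
\item there is no system of holomorphic sections of $\mathbf P_k$ which gives, at every point, a basis of $H^0(X,L^k)$ up to rescaling of the basis vectors.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take $B=\PP^1$ and $W=\cO\oplus\cO(1)$ in Proposition \ref{weierstrass}.

For (b), take $B$ of genus two, and let $W$ come from a representation $\pi_1(B)\to\operatorname{SU}(2)$ with dense image. The image remains dense after any finite base change. So $\Sym^{k(d+1)}W$ remains an irreducible unitary flat bundle, and is stable. By the Krull--Schmidt theorem $f_*L^k$ never becomes a direct sum of line bundles.
\end{proof}

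\subsection{A complete family of Kummer surfaces}
To work in $\fK_d^\circ$ we need a complete family without singular fibres. The boundary of the Satake compactification of the moduli space of principally polarized abelian surfaces with level $4$ structure has codimension two. So there is a non-isotrivial principally polarized abelian scheme $\cA_0\to B$ of relative dimension two over a smooth projective curve. After finite base changes we may assume that we have
\begin{itemize}
\item a symmetric relative theta divisor $\Theta\subset\cA_0$,
\item an abelian scheme $a:\cA\to B$ and an isogeny $\psi:\cA\to\cA_0$ with kernel $\{0,\tau\}$ of order two,
\end{itemize}
and that $\cA[2]$ and $\cA_0[2]$ are constant. The Hodge bundle $\EE$ of $\cA$ is isomorphic to that of $\cA_0$, and its degree $\lambda$ is positive because $\det\EE$ is ample on the moduli space.

Lift the inversion $\iota$ to $\cO(\Theta)$ so that the canonical section is invariant. It acts on the fibre over $y\in\cA_0[2]$ by a sign $(-1)^{\epsilon(y)}$. It is classical that $\epsilon$ is, up to a constant, a non-degenerate quadratic form over $\mathbb F_2$, and that it takes the value $1$ at exactly six points \cite[\S 4.7]{BiL}. Hence $\sum_y\chi(y)(-1)^{\epsilon(y)}=\pm4$ for every character $\chi$. It follows that the subgroup $\psi(\cA[2])$, which has index two, contains either two or four of the six points. Translating $\Theta$ by a $2$-torsion section outside this subgroup if necessary, we may assume that it contains four. We write
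\[
\cA[2]=\{x_i,\ x_i+\tau : 1\leq i\leq 8\},\qquad \epsilon_i=\epsilon(\psi(x_i)),
\]
numbered so that $\epsilon_i=1$ for $i\leq4$ and $\epsilon_i=0$ for $i\geq5$.

Let $N$ be $\psi^*\cO(\Theta)$, twisted by a line bundle from $B$ so as to be trivial along the zero section. It has fibrewise square $4$, and it carries commuting lifts of $\iota$ and of translation by $\tau$, both of order two. Let $b:\widetilde\cA\to\cA$ be the blow-up of $\cA[2]$, and let $Z_i$ be the sum of the two exceptional divisors over $x_i$ and $x_i+\tau$. The quotient
\[
f:\cX=\widetilde\cA/\iota\longrightarrow B
\]
is a smooth family of Kummer surfaces, on which $\tau$ acts as an involution.

\begin{definition}
A tuple $(m;n_1,\dots,n_8)$ of positive integers is \emph{admissible} if
\begin{enumerate}[(i)]
\item $8<n_1+\dots+n_8<m$, and
\item there is an $\eta\in\{0,1\}$ such that $n_i\equiv m\epsilon_i+\eta \pmod 2$ for all $i$.
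\end{enumerate}
\end{definition}

Given such a tuple, put $\widetilde L=b^*N^m(-\sum n_iZ_i)$, and let $\iota$ act on it by $(-1)^\eta$ times the natural lift. The fixed locus of $\iota$ is $\bigcup Z_i$, and $\iota$ acts by $-1$ on its conormal bundle. By (ii), $\iota$ acts trivially on $\widetilde L$ along this locus. So $\widetilde L$ descends to a line bundle $L$ on $\cX$, with an action of $\tau$.

\begin{proposition}\label{ample}
The line bundle $L$ is relatively ample, of fibrewise square $2d=2m^2-\sum n_i^2$, and $d\equiv m\pmod 2$. On each fibre it has degree $n_i$ on the exceptional curve over $x_i$.
\end{proposition}
\begin{proof}
The square of $\widetilde L$ is $4m^2-2\sum n_i^2$, and that of $L$ is half of this. The number of odd $n_i$ is $0$, $4$ or $8$, so $4$ divides $\sum n_i^2$ and $d\equiv m \pmod 2$. The last claim holds because the quotient map is an isomorphism on each exceptional curve.

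For ampleness we work on one fibre. If $C\subset A_0$ is an irreducible curve through a point $y$, then some translate of $\Theta$ passes through $y$ without containing $C$, since $\Theta$ has finite stabilizer. So $\Theta\cdot C\geq\operatorname{mult}_yC$. Pulling back from the blow-up of $A_0$ at $\psi(x_i)$, we see that $b^*N-Z_i$ is nef. Now
\[
\widetilde L=\Big(m-\sum n_i\Big)b^*N+\sum n_i\,(b^*N-Z_i).
\]
By (i) this class has positive square and is positive on all non-exceptional curves. It is also positive on the exceptional curves. So $\widetilde L$ is ample by Nakai's criterion, and hence so is $L$.
\end{proof}

\subsection{The two eigenbundles}
Fix an admissible tuple and a level $k\geq1$. Decompose $V=f_*L^k$ under $\tau$ as $V=V^+\oplus V^-$, with ranks $r_\pm$.

\begin{lemma}\label{ranks}
We have $r_+\neq r_-$.
\end{lemma}
\begin{proof}
If $km$ is odd, then $d$ is odd, and so is $r_++r_-=k^2d+2$.

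Suppose that $km$ is even. On a Kummer fibre, $\tau$ has eight fixed points, the images of the sixteen points $x$ with $2x=\tau$. Its action on the fibre of $L^k$ at such a point is $(-1)^{k\eta}$ times the action of the involution $\tau\iota$ on the fibre of $N^{km}$ at $x$. The latter is trivial because $km$ is even. At each fixed point $\tau$ acts by $-1$ on the tangent plane. The holomorphic Lefschetz formula and Kodaira vanishing therefore give
\[
r_+-r_-=8\cdot\frac{(-1)^{k\eta}}{4}=\pm2.\qedhere
\]
\end{proof}

\begin{proposition}\label{slopes}
There is a number $\delta>0$ such that
\[
\deg V^+=-\frac{\lambda}{2}\,r_+-\delta\qquad\text{and}\qquad \deg V^-=-\frac{\lambda}{2}\,r_--\delta .
\]
In particular $V^+$ and $V^-$ are non-zero and have different slopes.
\end{proposition}
\begin{proof}
For $x\in\{x_i,x_i+\tau\}$ write $n_x=n_i$, and let $\cI_x$ be the ideal sheaf of $x$. Put $\cI=\prod_x\cI_x^{kn_x}$. Then $Rb_*\widetilde L^k=N^{km}\otimes\cI$, and so
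\[
R^jf_*L^k=\big(R^ja_*(N^{km}\otimes\cI)\big)^{\iota},
\]
where $\iota$ acts with the sign $(-1)^{k\eta}$ introduced above. This vanishes for $j=1$ by Kodaira vanishing. We obtain a $\tau$-equivariant exact sequence
\begin{equation}\label{jets}
0\longrightarrow V\longrightarrow W\longrightarrow \bigoplus_{x\in\cA[2]}J_x\longrightarrow0,
\end{equation}
where
\[
W=(a_*N^{km})^\iota,\qquad J_x=\big(a_*(N^{km}\otimes\cO_\cA/\cI_x^{kn_x})\big)^\iota .
\]

The eigenbundles $W^\pm$ are direct summands of $a_*N^{km}$. So $\deg W^\pm=-\frac\lambda2\rk W^\pm$ by Proposition \ref{abelianslope}.

As $\tau$ exchanges $J_x$ and $J_{x+\tau}$, both eigenbundles of the last term of (\ref{jets}) are isomorphic to $J=\bigoplus_{i=1}^8J_{x_i}$. The involution $\iota$ acts on $x^*N^{km}$ by $(-1)^{kn_x}$. Hence $J_x$ has a filtration with graded pieces
\[
\Sym^j\EE\otimes x^*N^{km},\qquad 0\leq j<kn_x,\quad j\equiv kn_x\pmod 2 .
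\]
Since $\deg x^*N=0$, these pieces have slopes $j\lambda/2\geq0$. By (i) some $n_i$ is at least $2$, so $J\neq0$. Therefore
\[
\delta=\deg J+\frac\lambda2\rk J>0,
\]
and the two formulas follow from (\ref{jets}). They exclude $r_\pm=0$, and the slopes $-\lambda/2-\delta/r_\pm$ are different by Lemma \ref{ranks}.
\end{proof}

\subsection{The smooth locus}
It remains to see which degrees occur.

\begin{lemma}\label{degrees}
For every $d\geq6000$ there is an admissible tuple for which $L$ is primitive of square $2d$.
\end{lemma}
\begin{proof}
Let $m$ be the least positive integer with $m\equiv d\pmod2$ and $m^2\geq d+58$, and put $R=2(m^2-d)$. Then $m\geq78$ and $116\leq R<8m+108$. If positive integers $n_i$ satisfy $\sum n_i^2=R$, then they are not all equal to $1$, and
\[
\Big(\sum n_i\Big)^2\leq8R<64m+864<m^2 .
\]
So (i) is automatic. To find the $n_i$ we use the theorem of Gauss that every positive integer congruent to $3$ modulo $8$ is a sum of three odd squares. In each case we prescribe five of the $n_i$, and this theorem provides the other three.

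If $d$ is odd, then $4\mid R$. Take $n_1=1$, and take $(n_5,\dots,n_8)=(2,2,2,2)$ if $R\equiv4\pmod8$, and $(2,2,2,4)$ otherwise. The remainder, $R-17$ or $R-29$, is $3$ modulo $8$. Then (ii) holds with $\eta=0$.

If $4\mid d$, then $8\mid R$. Take $n_1=\dots=n_5=1$, with remainder $R-5$. Then (ii) holds with $\eta=1$. In both of these cases $L$ has degree $1$ on a curve, so it is primitive.

If $d\equiv2\pmod4$, then $R/4$ is odd and at least $29$. Write $n_i=2a_i$, so that (ii) holds with $\eta=0$. According as $R/4\equiv1,3,5$ or $7\pmod8$, take
\[
(a_1,\dots,a_5)=(1,1,2,2,2),\quad(1,1,1,1,2),\quad(1,1,2,2,4)\quad\text{or}\quad(1,1,1,1,4).
\]
Then $R/4-\sum_{i\leq5}a_i^2$ is positive and is $3$ modulo $8$. Here $L$ has degree $2$ on a curve, and it is not divisible by $2$ because $8\nmid L^2$. So it is again primitive.
\end{proof}

We can now conclude.

\begin{theorem}\label{smoothlocus}
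Let $d\geq6000$ and $k\geq1$. Then $\mathbf P_k$ has no projective connection on the moduli stack $\fK_d^\circ$ of smooth polarized K3 surfaces, nor on any cover of it.
\end{theorem}
\begin{proof}
Proposition \ref{ample} and Lemma \ref{degrees} give a map $B\to\fK_d^\circ$ from a smooth projective curve. By Proposition \ref{slopes}, the bundle $f_*L^k$ on $B$ has two direct summands of different slopes. By Lemma \ref{obstruction}(a) it has no projective connection after any finite base change.
\end{proof}

\begin{remark}\label{smalld}
The proof covers many smaller degrees as well. For instance, the tuple $(12;3,1,\dots,1)$ gives $d=136$. The statement is false for $d=1$, however. The stack $\fK_1^\circ$ is the quotient of the affine variety of non-singular ternary sextic forms by a reductive group, so every Atiyah sequence on it splits. We do not know whether a flat connection exists at some level in that case.
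\end{remark}

\section{Calabi--Yau manifolds of higher dimension}\label{CY}

\subsection{}
In higher dimension we use Lemma \ref{obstruction}(b). This obstruction to projective flatness is also considered in \cite[Proposition 2.13]{observables}, and Grothendieck--Riemann--Roch computations for K3 surfaces go back to van der Geer and Katsura \cite{vdGK}. Our observation is that the obstruction is polynomial in the level, and that at level zero it depends only on the Hodge bundle.

\begin{theorem}\label{higherdim}
Let $f:\cX\to B$ be a smooth projective morphism onto a smooth projective surface, whose Kodaira--Spencer map is injective at some point. Suppose that the fibres have dimension $n\geq2$ and trivial canonical bundle, and that they either satisfy $h^i(\cO)=0$ for $0<i<n$ or are irreducible holomorphic symplectic. If $L$ is relatively ample, then $f_*L^k$ has a projective connection for at most $2n+2$ values of $k\geq1$.
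\end{theorem}
\begin{proof}
By Grothendieck--Riemann--Roch, $\ch_i(Rf_*L^k)$ is a polynomial in $k\in\mathbb Z$ of degree at most $n+i$. So
\[
\Delta(k)=\int_B\big(2\ch_0\ch_2-\ch_1^2\big)(Rf_*L^k)
\]
is a polynomial of degree at most $2n+2$. For $k\geq1$ we have $Rf_*L^k=f_*L^k$. By Lemma \ref{obstruction}(b) it therefore suffices to show that $\Delta(0)\neq0$.

Let $\ell=c_1(f_*K_{\cX/B})$. By Griffiths' curvature formula \cite{griffiths}, $\ell$ is represented by a semipositive form whose rank at each point is that of the Kodaira--Spencer map. Hence $\int_B\ell^2>0$.

In the first case $\ch(Rf_*\cO)=1+(-1)^ne^{-\ell}$, which gives $\Delta(0)=(-1)^n\int_B\ell^2$. In the second case write $n=2h$. The odd direct images of $\cO$ vanish, and $R^{2j}f_*\cO\cong(R^2f_*\cO)^{j}$ for $0\leq j\leq h$. So $\ch(Rf_*\cO)=\sum_{j=0}^he^{-j\ell/h}$, and
\[
\Delta(0)=\frac{(h+1)^2(h+2)}{12h}\int_B\ell^2 .
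\]
Both values are non-zero.
\end{proof}

\end{document}
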